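\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\Cp}{\mathrm{C_p}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dEPI}{\delta_{EPI,\lambda}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of the Shannon-Stam inequality via the spectral gap alone}
\author{Claude}
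\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a spectral gap suffices for dimension-free stability of the Shannon-Stam inequality. Let $X,Y\in\RR^d$ be independent and centered, with $\Cov(X)+\Cov(Y)=2\Id$ and with Poincar\'e constants at most $\Cp$. Then the deficit at $\lambda\in(0,1)$ is at least
$$
\frac{\lambda(1-\lambda)}{\Cp+\frac54}\left(\D(X||G)+\D(Y||G)\right),
$$
where $G$ is a standard Gaussian. Compared with a theorem of Eldan and Mikulincer, log-concavity is not assumed, the covariance matrices do not enter the constant, and the spectral gap appears to the first power instead of the third. The joint dependence on $\lambda$ and $\Cp$ is optimal up to a universal factor. We also give an asymptotically exact estimate in which only one of the vectors has a spectral gap, and a dimension-free $O(1/n)$ rate in the entropic central limit theorem. The proofs combine the projection method of Johnson and Barron with the symmetry of the derivative of the score.
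\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^d$ with density $p$. Its differential entropy is
$$\h(X)=-\int_{\RR^d}p\ln p\,dx.$$
The vectors in all of our results are assumed to be centered, with finite second moment and finite entropy. For independent $X,Y$ and $\lambda\in(0,1)$, the inequality of Shannon \cite{Shannon} and Stam \cite{Stam} reads
\begin{equation}\label{eq:SS}
\h\left(\sqrt\lambda X+\sqrt{1-\lambda}Y\right)\geq\lambda\h(X)+(1-\lambda)\h(Y).
\end{equation}
Write $G$ for a standard Gaussian vector. The relative entropy of $X$ with respect to $G$ equals
$$\D(X||G)=-\h(X)+\frac12\EE|X|^2+\frac d2\ln(2\pi),$$
so the difference between the two sides of \eqref{eq:SS}, called the deficit, is
$$\dEPI(X,Y):=\lambda\D(X||G)+(1-\lambda)\D(Y||G)-\D\left(\sqrt\lambda X+\sqrt{1-\lambda}Y\big|\big|G\right).$$
The deficit does not change when the same invertible linear map is applied to both vectors. It vanishes exactly when $X$ and $Y$ are Gaussians with the same covariance.

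The stability problem asks whether a small deficit forces $X$ and $Y$ to be near such a pair. Courtade, Fathi and Pananjady \cite{CFP18} showed, using Gaussian mixtures, that in relative entropy or in Wasserstein distance the answer is negative unless some regularity is imposed. On the line, a spectral gap is enough, by the works of Ball, Barthe and Naor \cite{BBN} and of Johnson and Barron \cite{JB}. In higher dimensions, the dimension-free estimates of Ball and Nguyen \cite{BN}, Eldan and Mikulincer \cite{EM} and Bizeul \cite{Bizeul} use log-concavity as well, while the estimate of Deng, Wang and Xu \cite{DWX} avoids it at the price of a factor $d$. This leaves the question: \emph{does the spectral gap by itself control stability, uniformly in the dimension?} We show that it does, and we determine the optimal order of the constant.

\subsection*{Our Contribution}

The Poincar\'e constant $\Cp(X)$ is the least $C\in[0,\infty]$ such that
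$$\Var(\psi(X))\leq C\,\EE|\nabla\psi(X)|^2$$
for all $C^1$ functions $\psi$ with $\psi(X)$ square integrable. Its reciprocal is the spectral gap. Testing on linear functions gives $\Cov(X)\preceq\Cp(X)\Id$. A centered vector is isotropic if $\Cov(X)=\Id$. We begin with an estimate whose hypotheses concern only one of the two vectors.

\begin{theorem}\label{thm:one}
Let $X$ be isotropic with $\Cp(X)<\infty$, and let $Y$ be any random vector independent of $X$. Then for every $\lambda\in(0,1)$,
$$\dEPI(X,Y)\geq\frac{\lambda(1-\lambda)}{1+\lambda\Cp(X)}\,\D(X||G).$$
\end{theorem}

A bound of this kind was known for $Y=G$ \cite{CFP18,EM}. Here $Y$ may have any covariance and need not have a spectral gap. By linear invariance, the isotropy of $X$ is only a normalization.

Our main result bounds the distance of both vectors to a common Gaussian. Its assumption on the covariances can again be arranged by a linear map.

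\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be independent, with $\Cov(X)+\Cov(Y)=2\Id$ and $\Cp(X),\Cp(Y)\leq\Cp<\infty$. Then for every $\lambda\in(0,1)$,
$$\dEPI(X,Y)\geq\frac{\lambda(1-\lambda)}{\Cp+\frac54}\left(\D(X||G)+\D(Y||G)\right).$$
\end{theorem}

The main theorem of Eldan and Mikulincer \cite{EM} has the same normalization. It assumes that $X$ and $Y$ are log-concave, and its coefficient is a universal multiple of
\begin{equation}\label{eq:EM}
\lambda(1-\lambda)\left(\frac{\min(\sigma_X^2,\sigma_Y^2)}{\max\left(\Cp(X)/\sigma_X^2,\ \Cp(Y)/\sigma_Y^2\right)}\right)^3,
\end{equation}
where $\sigma_X^2,\sigma_Y^2$ are the smallest eigenvalues of the covariance matrices. Bizeul \cite{Bizeul}, extending \cite{BN}, obtained a coefficient of order $\lambda(1-\lambda)/\Cp$ when both vectors are log-concave and isotropic. Theorem \ref{thm:main} has this order with neither restriction.

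\begin{remark}\label{rem:constant}
The proof allows us to replace $\frac54$ by $\frac54\max(\lambda,1-\lambda)$, and by $\max(\lambda,1-\lambda)$ if both vectors are isotropic. For $d=1$ and $\lambda=\frac12$, the method of \cite{JB} is known to give the coefficient $1/(4\Cp+2)$, also for different laws and variances; see the proof of \cite[Theorem 2.3]{EGK} and the reference there. At $\lambda=\frac12$ we get $1/(4\Cp+\frac52)$ in every dimension, and $1/(4\Cp+2)$ in the isotropic case.
\end{remark}

The Kannan-Lov\'asz-Simonovits conjecture has recently been proved: there is a universal constant $K$ such that $\Cp(X)\leq K$ for every isotropic log-concave $X$. See \cite[Theorem 1.1]{BKL}, and \cite{BK} for the value $K=25$. Even with this input, the coefficient \eqref{eq:EM} degenerates for ill-conditioned covariances. Theorem \ref{thm:main} instead yields a universal constant for all log-concave pairs.

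\begin{corollary}\label{cor:lc}
Let $X$ and $Y$ be independent and log-concave, with covariance matrices $\Sigma_X,\Sigma_Y$. Let $G_X,G_Y$ be centered Gaussians with these covariances, and set
$$\mathcal D=\D(X||G_X)+\D(Y||G_Y)+\ln\frac{\det\left(\frac12(\Sigma_X+\Sigma_Y)\right)}{\sqrt{\det\Sigma_X\det\Sigma_Y}}.$$
Then for every $\lambda\in(0,1)$,
$$\frac{\lambda(1-\lambda)}{2K+\frac54}\,\mathcal D\leq\dEPI(X,Y)\leq\mathcal D.$$
\end{corollary}

For fixed $\lambda$, this identifies the deficit of a log-concave pair up to a constant factor. In \cite{EM} it was suggested that the smallest eigenvalue and the Poincar\'e constant in \eqref{eq:EM} might give way to a quantity involving the whole spectrum of the covariances. In Corollary \ref{cor:lc} the spectrum enters only through the determinants in $\mathcal D$. The proofs of our theorems do not use \cite{BKL,BK}.

The method also handles more than two summands. We call $X$ symmetric if $X$ and $-X$ have the same law.

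\begin{theorem}\label{thm:clt}
Let $X_1,\dots,X_n$ be independent and isotropic, with $\Cp(X_i)\leq\Cp<\infty$ for all $i$, and let $S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i$. Then
$$\D(S_n||G)\leq\frac{2\Cp}{2\Cp+n-1}\cdot\frac1n\sum_{i=1}^n\D(X_i||G).$$
If all the $X_i$ are symmetric, then $2\Cp$ may be replaced by $\Cp$ in both places.
\end{theorem}

For identically distributed variables on the line, the first bound is due to Johnson and Barron \cite{JB} and to Artstein, Ball, Barthe and Naor \cite{ABBN}. In $\RR^d$, Deng, Wang and Xu \cite{DWX} proved it with $2d\,\Cp$ in place of $2\Cp$. For i.i.d.\ log-concave vectors, Maitre \cite{Maitre} showed that
$$\D(S_n||G)\leq \frac Cn\min\left(1+\ln^2(ed)\,\D(X_1||G),\ d\right),$$
and proposed $\frac Cn\D(X_1||G)$ as the ideal strengthening. Theorem \ref{thm:clt} gives that bound with $C=2K$.

Our last result shows that little room is left in these estimates.

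\begin{proposition}\label{prop:sharp}
Fix $d\geq1$, $\lambda\in(0,1)$ and $C>2$. Let $c_1$ and $c_2$ be the best coefficients in Theorems \ref{thm:one} and \ref{thm:main} respectively, when the Poincar\'e constants appearing there are at most $C$. Then
$$\frac{\lambda(1-\lambda)}{1+\lambda C}\leq c_1\leq\min\left(\lambda,\frac{1-\lambda}{C-1}\right),\qquad
\frac{\lambda(1-\lambda)}{C+\frac54}\leq c_2\leq\frac{\min(\lambda,1-\lambda)}{C-1}.$$
Let $c_3$ be the best constant in $\delta_{EPI,\frac12}(X,Y)\geq c_3\D(X||G)$ for i.i.d.\ symmetric isotropic vectors with $\Cp(X)\leq C$. Then $\frac1{C+1}\leq c_3\leq\frac1C$.
\end{proposition}

\begin{remark}
The upper and lower bounds differ by a factor of at most $4$ for $c_1$, and of at most $7$ for $c_2$. For $c_1$ and $c_3$, their ratio tends to $1$ as $C\to\infty$. We do not know whether symmetry is needed for the better constant in Theorem \ref{thm:clt}.
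\end{remark}

\section{Bounding the deficit via projections of the score}\label{sec:approach}

We follow the plan of Johnson and Barron \cite{JB}. The deficit is an integral of deficits in Fisher information, and each of these measures how far the score of a sum is from the weighted sum of the individual scores. Testing against the score of one summand produces a derivative in another summand, to which the Poincar\'e inequality applies.

In $\RR^d$ this derivative is a matrix. The test costs a Fisher information matrix, which multiplies the derivative on the side where the Poincar\'e inequality cannot use it. Replacing that matrix by its trace leads to the factor $d$ in \cite{DWX}. Our main observation is that the derivative is an average of Hessians, hence symmetric, so the Fisher information matrix can be moved to the other side at no cost. The second ingredient is a choice of test vectors that compensates for the summands having different Fisher information matrices.

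For random vectors $\xi,\eta$ we write $(\xi,\eta)=\EE\langle\xi,\eta\rangle$ and $\norm{\xi}^2=(\xi,\xi)$. The Jacobian of a map $\Phi$ is the matrix $\nabla\Phi=(\partial_b\Phi_a)_{a,b}$, so that $\nabla(B\Phi)=B\nabla\Phi$ for a constant matrix $B$.

\medskip\noindent\textbf{From entropy to Fisher information.}
Call a centered vector $X$ \emph{regular} if it has the law of $V+\sigma G$, where $\sigma>0$ and $V$ is square integrable and independent of $G$. Its density $p$ is then smooth and positive, and we define its score by $\rho_X=-\nabla\ln p$. The following standard facts justify all of our integrations by parts. We prove them after the main lemma.

\begin{lemma}\label{lem:regular}
Let $X$ be regular. Then $\nabla\rho_X(X)$ is square integrable, and $\Phi=\rho_X$ satisfies
\begin{equation}\label{eq:growth}
|\Phi(x)|\leq c(1+|x|),\qquad\norm{\nabla\Phi(x)}_{HS}\leq c(1+|x|^2)
\end{equation}
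for some $c<\infty$. Moreover, $\EE\left[\Phi(X)\rho_X(X)^T\right]=\EE\left[\nabla\Phi(X)\right]$ for every $C^1$ map $\Phi$ satisfying \eqref{eq:growth} for some $c$.
\end{lemma}

In particular,
\begin{equation}\label{eq:basic}
\EE[\rho_X(X)]=0,\quad\EE\left[X\rho_X(X)^T\right]=\Id,\quad J_X:=\EE\left[\rho_X(X)\rho_X(X)^T\right]=\EE[\nabla\rho_X(X)].
\end{equation}
By the second identity, the Fisher information matrix $J_X$ is positive definite. The relative Fisher information is
\begin{equation}\label{eq:relfisher}
\I(X||G):=\norm{\rho_X(X)-X}^2=\Tr J_X-2d+\Tr\,\Cov(X).
\end{equation}

For a general $X$ and $t>0$, let $X^{(t)}=e^{-t}X+\sqrt{1-e^{-2t}}\,G$, with $G$ independent of $X$. This vector is regular, and de Bruijn's identity \cite{Barron,CS} states that
\begin{equation}\label{eq:debruijn}
\D(X||G)=\int_0^\infty\I\left(X^{(t)}||G\right)dt.
\end{equation}
We have $\Cov(X^{(t)})=e^{-2t}\Cov(X)+(1-e^{-2t})\Id$. Also, $\Cp(A+B)\leq\Cp(A)+\Cp(B)$ for independent $A,B$ (see \cite{Courtade}) and $\Cp(G)=1$, so
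$$\Cp(X^{(t)})\leq e^{-2t}\Cp(X)+1-e^{-2t}.$$
In Theorems \ref{thm:one}, \ref{thm:main} and \ref{thm:clt}, the assumptions on the covariances force the bound on the Poincar\'e constants to be at least $1$. Hence all their hypotheses, including symmetry, pass from the given vectors to their evolutions. Finally, if $\sum_i\lambda_i=1$ and independent vectors $X_i$ are evolved with independent Gaussians, then $\sum_i\sqrt{\lambda_i}X_i$ undergoes the same evolution. By \eqref{eq:debruijn}, \emph{it suffices to prove the three theorems for regular vectors, with $\I(\cdot||G)$ in place of $\D(\cdot||G)$ everywhere.}

\medskip\noindent\textbf{The classical proof of the Shannon-Stam inequality.}
Fix independent regular vectors $X_1,\dots,X_n$, where $n\geq2$, and positive weights $\lambda_i$ with sum $1$. The vector $S=\sum_i\sqrt{\lambda_i}X_i$ is regular. We write
$$\rho_i=\rho_{X_i}(X_i),\quad J_i=J_{X_i},\quad\Sigma_i=\Cov(X_i),\quad f=\rho_S(S),\quad H=\nabla\rho_S(S),\quad J=J_S.$$
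Since $\rho_S$ is a gradient, $H$ is a symmetric matrix. By \eqref{eq:basic}, $\EE[H]=J$. The quantity we wish to bound from below is
$$\delta_F:=\sum_i\lambda_i\I(X_i||G)-\I(S||G)=\sum_i\lambda_i\Tr J_i-\Tr J.$$
Lemma \ref{lem:regular}, applied to $X_j$ with the other vectors fixed, gives
\begin{equation}\label{eq:ibp}
\EE\left[f\rho_j^T\,\big|\,(X_k)_{k\neq j}\right]=\sqrt{\lambda_j}\,\EE\left[H\,\big|\,(X_k)_{k\neq j}\right],
\qquad\text{and so}\qquad\EE\left[f\rho_j^T\right]=\sqrt{\lambda_j}\,J.
\end{equation}
Expanding the square now shows that
$$\delta_F=\norm{W}^2,\qquad\text{where }W=\sum_i\sqrt{\lambda_i}\rho_i-f.$$
Thus $\delta_F\geq0$, and \eqref{eq:SS} follows from \eqref{eq:debruijn}. This is the argument of Stam \cite{Stam} and Blachman \cite{Blachman}.

\medskip\noindent\textbf{A finer decomposition: Interactions between pairs.}
We next keep the terms of order one and two in the Hoeffding decomposition \cite{Hoeffding} of $W$. See \cite{MB} for an earlier use of this decomposition in information inequalities. For $i\neq j$, put
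$$f_i=\EE[f|X_i],\qquad f_{ij}=\EE[f|X_i,X_j]-f_i-f_j,$$
$$\alpha_i=\rho_i-\frac{f_i}{\sqrt{\lambda_i}},\qquad u_i=\frac{f_i}{\sqrt{\lambda_i}}-JX_i.$$
All these vectors are centered. By \eqref{eq:basic} and \eqref{eq:ibp},
\begin{equation}\label{eq:alphau}
\alpha_i+u_i=\rho_i-JX_i,\qquad\EE\left[u_i\rho_i^T\right]=0,\qquad\EE\left[\alpha_i\rho_i^T\right]=J_i-J.
\end{equation}
The vector $\sqrt{\lambda_i}\alpha_i$ is the orthogonal projection of $W$ onto the centered functions of $X_i$. The vector $-f_{ij}$ is its projection onto the functions of $(X_i,X_j)$ whose conditional means given $X_i$ and given $X_j$ both vanish. By independence, these subspaces are mutually orthogonal. Hence
\begin{equation}\label{eq:bessel}
\delta_F\geq\sum_i\lambda_i\norm{\alpha_i}^2+\sum_{i<j}\norm{f_{ij}}^2.
\end{equation}
The following lemma is our main tool. It shows that $f_{ij}$ controls $u_i$, with no loss in the dimension.

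\begin{lemma}\label{lem:key}
For $i\neq j$, set $H_i=\EE[H|X_i]-J$ and $q_{ij}=\EE\big\|H_iJ_j^{-1/2}\big\|_{HS}^2$. Then:
\begin{enumerate}
\item[(i)] $\lambda_jq_{ij}\leq\norm{f_{ij}}^2$. If all the $X_k$ are symmetric, then $\lambda_jq_{ij}+\lambda_iq_{ji}\leq\norm{f_{ij}}^2$.
\item[(ii)] If $\Cp(X_i)<\infty$, then $\big\|J_j^{-1/2}u_i\big\|^2\leq\Cp(X_i)\,q_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By independence and \eqref{eq:ibp},
$$\EE\left[f_{ij}\rho_j^T\big|X_i\right]=\EE\left[f\rho_j^T\big|X_i\right]-f_i\,\EE\left[\rho_j^T\right]-\EE\left[f\rho_j^T\right]=\sqrt{\lambda_j}\,H_i.$$
Consider $\Pi_{ij}=\sqrt{\lambda_j}\,H_iJ_j^{-1}\rho_j$. Conditioning on $X_i$, we find
$$(f_{ij},\Pi_{ij})=\norm{\Pi_{ij}}^2=\lambda_j\,\EE\,\Tr\left(H_iJ_j^{-1}H_i^T\right)=\lambda_jq_{ij}.$$
The first claim follows by expanding $\norm{f_{ij}-\Pi_{ij}}^2\geq0$.

Suppose that all the $X_k$ are symmetric. Then $\nabla\rho_S$ is even, so $H_i$ is an even function of $X_i$, while $\rho_i$ is an odd one. Replacing $X_i$ by $-X_i$ therefore fixes $\Pi_{ij}$ and changes the sign of $\Pi_{ji}$, which shows that $(\Pi_{ij},\Pi_{ji})=0$. The second claim follows by expanding $\norm{f_{ij}-\Pi_{ij}-\Pi_{ji}}^2\geq0$.

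(ii) Let $T_i=S-\sqrt{\lambda_i}X_i$. Then $u_i=U_i(X_i)$, where
$$U_i(x)=\frac1{\sqrt{\lambda_i}}\,\EE\left[\rho_S\left(\sqrt{\lambda_i}x+T_i\right)\right]-Jx.$$
By \eqref{eq:growth} and dominated convergence, $U_i$ is $C^1$ and $\nabla U_i(X_i)=H_i$. We apply the Poincar\'e inequality to each coordinate of $J_j^{-1/2}U_i$ and sum. Since $u_i$ is centered, this gives
$$\big\|J_j^{-1/2}u_i\big\|^2\leq\Cp(X_i)\,\EE\big\|J_j^{-1/2}H_i\big\|_{HS}^2.$$
Because $H_i$ is symmetric, $J_j^{-1/2}H_i$ is the transpose of $H_iJ_j^{-1/2}$. The expectation on the right is thus $q_{ij}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $\EE_x$ and $\Cov_x$ refer to the law of $V$ reweighted by $\exp(-|x-V|^2/2\sigma^2)$. This is the conditional law of $V$ given $V+\sigma G=x$. Differentiating the density gives
$$\rho_X(x)=\sigma^{-2}\,\EE_x[x-V],\qquad\nabla\rho_X(x)=\sigma^{-2}\Id-\sigma^{-4}\,\Cov_x(V).$$
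The weight is a decreasing function of $|x-V|^2$, so it is nonpositively correlated with $|x-V|^2$. Therefore
$$\Tr\,\Cov_x(V)\leq\EE_x|x-V|^2\leq\EE|x-V|^2\leq2|x|^2+2\,\EE|V|^2,$$
which proves \eqref{eq:growth}. At $x=X=V+\sigma G$, the quantity $\EE_x|x-V|^2$ equals $\sigma^2\EE\left[|G|^2\,\big|\,X\right]$, which is square integrable. Hence so is $\nabla\rho_X(X)$.

Finally, if $\Phi$ satisfies \eqref{eq:growth}, then both $p\Phi$ and its Jacobian $p\nabla\Phi-p\Phi\rho_X^T$ are integrable, because $\EE|X|^2<\infty$. The integral of the Jacobian is then zero.
\end{proof}

\subsection{The test vectors}

We will pair $\alpha_i$ and $u_i$ with the vectors
$$r_i=\rho_i-X_i,\qquad e_i=X_i-J_i^{-1}\rho_i.$$
By definition, $\norm{r_i}^2=\I(X_i||G)$. By \eqref{eq:basic}, $\EE[e_i\rho_i^T]=0$ and
\begin{equation}\label{eq:CR}
\Delta_i:=\Sigma_i-J_i^{-1}=\EE\left[X_ie_i^T\right]=\EE\left[e_ie_i^T\right]\succeq0,
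\end{equation}
which is the Cram\'er-Rao inequality. For $i\neq j$, we set $M_{ij}=\Tr(\Delta_iJ_j)\geq0$.

\begin{lemma}\label{lem:tests}
For every $i$ and every symmetric matrix $B$,
\begin{align}
(\alpha_i+u_i,r_i)&=\Tr(J_i-\Id)+\Tr\left(J(\Sigma_i-\Id)\right),\label{eq:t1}\\
(\alpha_i+u_i,e_i)&=-\Tr(J\Delta_i),\label{eq:t2}\\
(\alpha_i,B\rho_i)&=\Tr\left(B(J_i-J)\right),\label{eq:t3}\\
(u_i,r_i)&=-(u_i,e_i).\label{eq:t4}
\end{align}
For $j\neq i$,
\begin{equation}\label{eq:M}
M_{ij}+M_{ji}\leq\Tr(\Sigma_iJ_j+\Sigma_jJ_i)-2d,
\end{equation}
and, if $\Cp(X_i)<\infty$,
\begin{equation}\label{eq:ubound}
(u_i,r_i)^2\leq\Cp(X_i)\,q_{ij}M_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:t1} and \eqref{eq:t2}, substitute $\alpha_i+u_i=\rho_i-JX_i$ and expand, using \eqref{eq:basic} and \eqref{eq:CR}. The identity \eqref{eq:t3} follows from the last part of \eqref{eq:alphau}. Since $\EE[u_i\rho_i^T]=0$, both sides of \eqref{eq:t4} equal $-(u_i,X_i)$.

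The eigenvalues of $J_i^{-1}J_j$ are positive, and those of $J_j^{-1}J_i$ are their reciprocals. Hence $\Tr(J_i^{-1}J_j+J_j^{-1}J_i)\geq2d$, which is \eqref{eq:M}. Finally, $(u_i,e_i)=(J_j^{-1/2}u_i,J_j^{1/2}e_i)$ and $\|J_j^{1/2}e_i\|^2=M_{ij}$. So \eqref{eq:ubound} follows from \eqref{eq:t4}, Cauchy-Schwarz and Lemma \ref{lem:key}(ii).
\end{proof}

\section{Stability when one vector has a spectral gap}\label{sec:one}

Take $n=2$, $X_1=X$, $X_2=Y$, $\lambda_1=\lambda$ and $\lambda_2=1-\lambda$, with $X,Y$ regular and $X$ isotropic. Abbreviate
$$C=\Cp(X),\qquad\Delta=\Delta_1=\Id-J_1^{-1},\qquad L=\I(X||G)=\Tr(J_1-\Id),\qquad M=M_{12}.$$
By \eqref{eq:bessel} and Lemma \ref{lem:key}(i),
$$\delta_F\geq\lambda\norm{\alpha_1}^2+(1-\lambda)\norm{\alpha_2}^2+(1-\lambda)q_{12}.$$
Together with \eqref{eq:ubound} and Cauchy-Schwarz, this shows that for any square integrable $\varphi_1,\varphi_2$,
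\begin{equation}\label{eq:CSone}
\big((\alpha_1,\varphi_1)+(\alpha_2,\varphi_2)+(u_1,r_1)\big)^2\leq\delta_F\left(\frac{\norm{\varphi_1}^2}{\lambda}+\frac{\norm{\varphi_2}^2+CM}{1-\lambda}\right).
\end{equation}
If $J_2=J_1$ then $M=L$, but for an arbitrary $Y$ we have no upper bound on $M$. The point of the proof is that a large value of $M$ is itself evidence of a large deficit.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Set
$$\kappa=\frac1\lambda+\frac{1+C}{1-\lambda}=\frac{1+\lambda C}{\lambda(1-\lambda)}.$$
By the reduction in Section \ref{sec:approach}, we need to show that $L\leq\kappa\delta_F$.

Suppose first that $M\leq L$. Choose $\varphi_1=r_1$ and $\varphi_2=0$. By \eqref{eq:t1}, the left side of \eqref{eq:CSone} is $L^2$. The right side is at most $\kappa\delta_FL$, and the claim follows.

Suppose now that $M>L$. Choose $\varphi_1=-e_1$ and $\varphi_2=\Delta\rho_2$. By \eqref{eq:t2}, \eqref{eq:t3} and \eqref{eq:t4},
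$$(\alpha_1,\varphi_1)+(\alpha_2,\varphi_2)+(u_1,r_1)=\Tr(J\Delta)+\Tr\left(\Delta(J_2-J)\right)=M.$$
Since $1-\frac1x\leq x-1$ for $x>0$, we have $\norm{\varphi_1}^2=\Tr\Delta\leq L<M$. Since $0\preceq\Delta\preceq\Id$, we also have $\norm{\varphi_2}^2=\Tr(\Delta^2J_2)\leq M$. Thus \eqref{eq:CSone} gives $M^2\leq\kappa\delta_FM$, and $L<M\leq\kappa\delta_F$.
\end{proof}

\section{Stability for general covariance matrices}\label{sec:main}

We keep $n=2$ and the same weights. Now $X_1=X$ and $X_2=Y$ are regular vectors satisfying the hypotheses of Theorem \ref{thm:main}. Write
$$\Sigma_1=\Id+\Theta,\qquad\Sigma_2=\Id-\Theta,\qquad\Lambda=\max(\lambda,1-\lambda),$$
so that $-\Id\prec\Theta\prec\Id$. By \eqref{eq:relfisher}, the quantity to be controlled is
$$L:=\I(X||G)+\I(Y||G)=\Tr(J_1+J_2)-2d.$$
When we add \eqref{eq:t1} for $i=1,2$, the terms containing the unknown matrix $J$ cancel:
\begin{equation}\label{eq:L}
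(\alpha_1+u_1,r_1)+(\alpha_2+u_2,r_2)=L.
\end{equation}
On the other hand, \eqref{eq:M} becomes
\begin{equation}\label{eq:Mm}
M_{12}+M_{21}\leq L+m,\qquad\text{where }m:=\Tr\left(\Theta(J_2-J_1)\right).
\end{equation}
The term $m$ is the cost of having different covariances. We absorb it by modifying the test vectors, as follows.

\begin{lemma}\label{lem:tilt}
For $\tau\in\RR$, let $\varphi_1=r_1-\tau\Theta\rho_1$ and $\varphi_2=r_2+\tau\Theta\rho_2$. Then
$$\sum_{i=1}^2\big((\alpha_i,\varphi_i)+(u_i,r_i)\big)=L+\tau m\qquad\text{and}\qquad\norm{\varphi_1}^2+\norm{\varphi_2}^2\leq(1+\tau^2)L+2\tau m.$$
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:L} and \eqref{eq:t3}. For the inequality, note that $(r_i,\Theta\rho_i)=\Tr(\Theta(J_i-\Id))$ by \eqref{eq:basic}, so
$$\norm{\varphi_1}^2+\norm{\varphi_2}^2=L+2\tau m+\tau^2\,\Tr\left(\Theta^2(J_1+J_2)\right).$$
By \eqref{eq:CR},
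$$J_1+J_2\succeq(\Id+\Theta)^{-1}+(\Id-\Theta)^{-1}=2(\Id-\Theta^2)^{-1}.$$
As $\Id-\Theta^2$ is positive definite, it follows that $\Tr\left((\Id-\Theta^2)(J_1+J_2)\right)\geq2d$. Equivalently, $\Tr\left(\Theta^2(J_1+J_2)\right)\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ubound}, Lemma \ref{lem:key}(i) and Cauchy-Schwarz,
\begin{align*}
|(u_1,r_1)|+|(u_2,r_2)|&\leq\sqrt{\Cp}\norm{f_{12}}\left(\sqrt{\frac{M_{12}}{1-\lambda}}+\sqrt{\frac{M_{21}}{\lambda}}\right)\\
&\leq\norm{f_{12}}\sqrt{\frac{\Cp(M_{12}+M_{21})}{\lambda(1-\lambda)}}.
\end{align*}
Take $\varphi_1,\varphi_2$ as in Lemma \ref{lem:tilt}. Using Cauchy-Schwarz again, and then \eqref{eq:bessel} and \eqref{eq:Mm}, we obtain
\begin{align}
(L+\tau m)^2&\leq\delta_F\left(\frac{\norm{\varphi_1}^2}{\lambda}+\frac{\norm{\varphi_2}^2}{1-\lambda}+\frac{\Cp(M_{12}+M_{21})}{\lambda(1-\lambda)}\right)\nonumber\\
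&\leq\frac{\delta_F}{\lambda(1-\lambda)}\Big(\Lambda\left((1+\tau^2)L+2\tau m\right)+\Cp(L+m)\Big).\label{eq:CStwo}
\end{align}
If $m\leq0$, we choose $\tau=0$ and get $\lambda(1-\lambda)L\leq(\Cp+\Lambda)\delta_F$. This covers the isotropic case. If $m>0$, we choose $\tau=\frac12$. The left side of \eqref{eq:CStwo} is then at least $L(L+m)$, and the last bracket is at most $(\Cp+\frac54\Lambda)(L+m)$. In both cases,
$$\delta_F\geq\frac{\lambda(1-\lambda)}{\Cp+\frac54\Lambda}\left(\I(X||G)+\I(Y||G)\right).$$
Integration by means of \eqref{eq:debruijn} proves the theorem, as well as the refinements in Remark \ref{rem:constant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lc}]
Both $\mathcal D$ and the deficit are invariant under a common invertible linear map, so we may assume that $\Sigma_X+\Sigma_Y=2\Id$. We have
$$\D(X||G)=\D(X||G_X)+\frac12\left(\Tr\Sigma_X-d-\ln\det\Sigma_X\right),$$
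and similarly for $Y$. Adding the two identities gives $\mathcal D=\D(X||G)+\D(Y||G)$. The upper bound is now immediate from the definition of the deficit.

The vector $\Sigma_X^{-1/2}X$ is isotropic and log-concave, so $\Cp(X)\leq K\norm{\Sigma_X}_{op}\leq2K$. The same holds for $Y$, and Theorem \ref{thm:main} gives the lower bound.
\end{proof}

\section{Further results}

\subsection{The entropic central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We may assume that $n\geq2$ and that the $X_i$ are regular. We use the notation of Section \ref{sec:approach} with $\lambda_i=\frac1n$. Put $L=\sum_i\I(X_i||G)$. Let $\beta=1$ if all the $X_i$ are symmetric, and $\beta=2$ otherwise. Below, sums over $i\neq j$ run over ordered pairs.

By Lemma \ref{lem:key}(i), and by \eqref{eq:M} with $\Sigma_i=\Id$,
$$\sum_{i\neq j}q_{ij}\leq\beta n\sum_{i<j}\norm{f_{ij}}^2,\qquad\sum_{i\neq j}M_{ij}\leq\sum_{i<j}\big(\I(X_i||G)+\I(X_j||G)\big)=(n-1)L.$$
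We average \eqref{eq:ubound}, after taking square roots, over the $n-1$ choices of $j$. Cauchy-Schwarz then gives
$$\sum_i(u_i,r_i)\leq\frac{\sqrt{\Cp}}{n-1}\sum_{i\neq j}\sqrt{q_{ij}M_{ij}}\leq\Big(\sum_{i<j}\norm{f_{ij}}^2\Big)^{1/2}\left(\frac{\beta\Cp\,nL}{n-1}\right)^{1/2}.$$
Also,
$$\sum_i(\alpha_i,r_i)\leq\Big(\frac1n\sum_i\norm{\alpha_i}^2\Big)^{1/2}(nL)^{1/2}.$$
By \eqref{eq:t1}, the left sides of the last two displays add up to $L$. Hence Cauchy-Schwarz and \eqref{eq:bessel} yield
$$L^2\leq\delta_F\,nL\left(1+\frac{\beta\Cp}{n-1}\right).$$
Since $\delta_F=\frac Ln-\I(S_n||G)$, this rearranges to
$$\I(S_n||G)\leq\frac{\beta\Cp}{\beta\Cp+n-1}\cdot\frac1n\sum_i\I(X_i||G).$$
The theorem follows from \eqref{eq:debruijn}.
\end{proof}

\subsection{Optimality of the constants}

Our examples are Gaussian mixtures, as in \cite{CFP18}. We let the variance of the main component tend to zero, which makes the entropies easy to estimate.

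\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The lower bounds are Theorem \ref{thm:one}, Theorem \ref{thm:main} and the case $n=2$ of Theorem \ref{thm:clt}. For the upper bounds we may take $d=1$, since passing to $d$ independent coordinates multiplies all entropies by $d$ and preserves Poincar\'e constants.

Fix $\eps\in(0,1)$. Let $\xi$ equal $0$ with probability $1-\eps$, and $G/\sqrt\eps$ with probability $\eps$. Then $\xi$ is symmetric with variance $1$. If $\phi$ is $C^1$ and $\phi(0)=0$, then $\EE[\phi(G)^2]\leq\EE[\phi'(G)^2]$. To see this, apply the Gaussian Poincar\'e inequality to the odd extension of $\phi$ from each half-line. Consequently,
$$\Var(\psi(\xi))\leq\eps\,\EE\left[\left(\psi(G/\sqrt\eps)-\psi(0)\right)^2\right]\leq\EE\left[\psi'(G/\sqrt\eps)^2\right]\leq\frac1\eps\,\EE\left[\psi'(\xi)^2\right].$$
For $s\in(0,1)$, let $Z_s=\sqrt{1-s^2}\,\xi+sG'$, where $G'$ is a standard Gaussian independent of $\xi$. This variable is symmetric and isotropic, and $\Cp(Z_s)\leq\frac{1-s^2}{\eps}+s^2\leq\frac1\eps$.

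Every variable $Z$ considered below is a mixture of at most four centered Gaussians. Its entropy therefore differs from the weighted average of the entropies of the components by at most $\ln4$. As $s\to0$, one component, of weight $w$, has variance of order $s^2$. The other variances stay bounded away from $0$ and $\infty$. Thus
\begin{equation}\label{eq:mixture}
\D(Z||G)=w\ln\frac1s+O(1).
\end{equation}
In each of the following examples, $X$ and $Y$ are independent.

\emph{The constant $c_1$.} Take $\eps=\frac1C$, $X=Z_s$ and $Y=sG$. The weights $w$ of $X$, $Y$ and $\sqrt\lambda X+\sqrt{1-\lambda}Y$ are $1-\eps$, $1$ and $1-\eps$. By \eqref{eq:mixture},
\begin{equation}\label{eq:exdeficit}
\dEPI(X,Y)=(1-\lambda)\eps\ln\frac1s+O(1).
\end{equation}
Dividing by $\D(X||G)$ and letting $s\to0$ gives $c_1\leq\frac{(1-\lambda)\eps}{1-\eps}=\frac{1-\lambda}{C-1}$. The bound $c_1\leq\lambda$ holds because $\dEPI(X,G)\leq\lambda\D(X||G)$.

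\emph{The constant $c_2$.} Take $\eps=\frac2C$, $X=\sqrt{2-s^2}\,Z_s$ and $Y=sG$. The variances add up to $2$, and both Poincar\'e constants are at most $C$. The weights are as before, so \eqref{eq:exdeficit} holds, while
$$\D(X||G)+\D(Y||G)=(2-\eps)\ln\frac1s+O(1).$$
Hence $c_2\leq\frac{(1-\lambda)\eps}{2-\eps}=\frac{1-\lambda}{C-1}$. Exchanging $X$ and $Y$ gives $c_2\leq\frac\lambda{C-1}$.

\emph{The constant $c_3$.} Take $\eps=\frac1C$, and let $X,Y$ be independent copies of $Z_s$. The weight $w$ of $(X+Y)/\sqrt2$ is $(1-\eps)^2$. Therefore $\delta_{EPI,\frac12}(X,Y)/\D(X||G)\to\eps$ as $s\to0$, and $c_3\leq\frac1C$.
\end{proof}

\end{document}
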